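# How Small Can the Orbits of a Periodic Homeomorphism of a Sphere Be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orbital diameter of a periodic homeomorphism of the unit sphere $S^n$ is the largest Euclidean diameter of its orbits. In 2001, Montejano and Shchepin conjectured that for prime period $p$ it is at least the diameter of the regular $p$-gon inscribed in a great circle. They proved this for $p\le3$, for $n=1$, and for isometries. We show that the conjecture fails for every $n\ge2$ and every $p\ge5$, and we find the bound that replaces it. If the fixed point set has codimension $c$, then the orbital diameter is at least $\sqrt{2+2/k}$, where $k=\min(c,p-1)$. For every odd prime $p$ and every even $c\ge 2$, this value is approached in high dimensions by smooth conjugates of rotations. Thus the best dimension-free bound for period $p$ is the edge of the regular simplex with $p$ vertices, and the best constant in Newman's theorem valid for all spheres is $\sqrt2$. The main tool is a lemma that replaces a continuous map by a diffeomorphism of a larger sphere, with almost no increase in the diameters of the images of orbits.

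## 1. Introduction

By Newman's theorem [9] (see also [3]), a nontrivial periodic homeomorphism of a connected manifold with a given metric cannot have all its orbits arbitrarily small. Quantitative versions for isometries of Riemannian manifolds were obtained by Mann and Sicks [7] and by Ku [6]. For arbitrary homeomorphisms, the round sphere is the basic case in which to ask for the best constant.

This case was studied by Montejano and Shchepin [8]. Let $\Theta(h)$ be the largest Euclidean diameter of an orbit of a periodic homeomorphism $h\ne\mathrm{id}$ of the unit sphere $S^n$. Let $d_m$ be the diameter of the regular $m$-gon inscribed in the unit circle, and let $\ell_k$ be the edge of the regular $k$-simplex of circumradius $1$. Thus
$$d_m=2\cos\frac{\pi}{2m}\quad(m\text{ odd}),\qquad \ell_k=\sqrt{2+\frac2k}.$$
It is shown in [8] that $\Theta(h)\ge\ell_{n+1}$, and that $\Theta(h)\ge\ell_n$ if $n\ne1,3,7$. The same paper states the following.

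**Conjecture** [8]. *If a homeomorphism $h$ of $S^n$ has prime period $p$, then $\Theta(h)\ge d_p$.*

It is proved there for $p=2,3$, for $n=1$, and for isometries. We know of no later progress on it. It would imply that every nontrivial periodic homeomorphism of a sphere has an orbit of diameter at least $\sqrt3$.

In this paper, we disprove the conjecture for all the remaining pairs $(n,p)$. We then determine the exact dimension-free bound in terms of the period and the codimension of the fixed point set. For prime period $p$ and unrestricted codimension it equals $\ell_{p-1}$. As $p$ grows, this value decreases to $\sqrt2$, whereas the conjectured value increases to $2$. The inequality $\Theta(h)\ge\ell_{p-1}$ itself follows readily from [8, Corollary 2.5]. The new points are its refinement by the codimension and, above all, its sharpness.

Section 2 fixes the notation, and Section 3 contains four auxiliary lemmas. Section 4 presents the counterexamples (Theorem 1), the lower bound (Theorem 2), and the matching construction (Theorem 3). In Section 5, we approach the value $\sqrt3$ in an explicit dimension. Section 6 lists what remains open.

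## 2. Notation and basic results

Let $\theta(n,m)$ be the infimum of $\Theta(h)$ over the homeomorphisms of $S^n$ of least period $m\ge2$.

The unit sphere of a Euclidean space $W$ is denoted by $S(W)$. For $x\in S(W)$ and $t\in\mathbb R^N$, put
$$[x,t]=\frac{(x,t)}{\sqrt{1+|t|^2}}\in S(W\oplus\mathbb R^N).$$
This identifies $S(W)\times\mathbb R^N$ with the complement of $S(\mathbb R^N)$ in $S(W\oplus\mathbb R^N)$. A self-map of $S(W)\times\mathbb R^N$ that is the identity outside a compact set is always extended by the identity to the whole sphere. An orthogonal map $g$ of $W$ is extended by the identity on $\mathbb R^N$, so that $g[x,t]=[gx,t]$.

By a *rotation of type $(m,c)$* we mean an orthogonal map $g$ of odd order $m\ge3$ of a $c$-dimensional space $V$ such that the group generated by $g$ acts freely on $S(V)$. Then $c$ is even. An example is multiplication by $e^{2\pi i/m}$ on $\mathbb C^{c/2}$. The fixed point set of $g$ in $S(V\oplus\mathbb R^N)$ is $S(\mathbb R^N)$, which has codimension $c$.

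For a continuous self-map $f$ of $S(V\oplus\mathbb R^N)$, let
$$\lambda(f)=\min_{y,\,j}\ \langle f(y),f(g^jy)\rangle .$$
If $f$ is a homeomorphism, then the orbits of $fgf^{-1}$ are the images of the orbits of $g$. Hence
$$\Theta(fgf^{-1})^2=2-2\lambda(f).\tag{1}$$

For each $N$, fix a smooth compactly supported function $\chi:\mathbb R^N\to[0,1]$ with $|\nabla\chi|\le\frac12$ and $\chi(t)=1$ for $|t|\le2$. A continuous map $\varphi:S(W)\to\mathbb R^N$ with $|\varphi|\le1$ defines the *shear*
$$b(x,t)=t+\chi(t)\varphi(x).\tag{2}$$
For fixed $x$, this is the identity plus a contraction. Therefore $(x,t)\mapsto(x,b(x,t))$ is a compactly supported homeomorphism, and it is a diffeomorphism if $\varphi$ is smooth. Moreover,
$$|b(x,t)|\le1\quad\text{implies}\quad\chi(t)=1.\tag{3}$$
Recording a point in additional coordinates by means of a shear is the idea of Klee's trick [5].

Cohomology is Čech cohomology with coefficients in $\mathbb F_p$. For a finite cyclic group $G$, let $E$ be a contractible free $G$-CW complex with finite skeleta $E_i$ and one orbit of vertices. Put $B=E/G$ and $B_i=E_i/G$. Besides equivariant obstruction theory [2, Section II.3], we use three classical results.

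**(Smith)** [1, Chapter III]. If $\mathbb Z_p$, with $p$ an odd prime, acts on $S^n$, then the fixed point set $F$ has the cohomology of a sphere $S^r$, where $-1\le r\le n$ and $n-r$ is even. Here $r=-1$ means $F=\varnothing$.

For a nontrivial action, $F$ is a proper closed subset of $S^n$, so $r<n$. We call $c=n-r$ the *codimension* of $F$.

**(Localization)** [1, Chapter VII]. For such an action of $G=\mathbb Z_p$, the restriction $H^i((S^n\times E)/G)\to H^i(F\times B)$ is an isomorphism for all sufficiently large $i$.

**(Serre)** [10]. If $d\ge3$ is odd and $j\ge1$, then $\pi_{d+j}(S^d)$ is finite. Its order is not divisible by a prime $q$ when $j<2q-3$.

## 3. Auxiliary lemmas

Lemmas 1 and 2 are standard facts. Lemma 3 is the estimate behind our constructions, and Lemma 4 assigns a common point to every small weighted subset of an orbit.

**Lemma 1.**

1. *If unit vectors $y_0,\dots,y_k$ have pairwise inner products greater than $-1/k$, then their convex hull does not contain $0$.*
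2. *A ball containing $k+1$ points at mutual distances $\sqrt2$ has radius at least $\sqrt{k/(k+1)}$.*

**Proof.** 1. For a probability vector $(\omega_i)$ with at least two nonzero entries,
$$\Big|\sum\omega_iy_i\Big|^2>\sum\omega_i^2-\frac1k\Big(1-\sum\omega_i^2\Big)\ge0,$$
because $\sum\omega_i^2\ge1/(k+1)$. With one nonzero entry, the sum is a unit vector.

2. The sum of the squared distances from a point to the $k+1$ given points is smallest at their centroid, where it equals $k$. ∎

**Lemma 2.** *Let $\eta>0$. For all large $N$, there is a smooth map $\varphi:S(W)\to\mathbb R^N$ with $|\varphi|=1$ such that $\langle\varphi(x),\varphi(x')\rangle\ge0$ for all $x,x'$, with equality whenever $|x-x'|\ge\eta$.*

**Proof.** Take a finite smooth partition of unity whose supports have diameters less than $\eta$. Normalize the vector formed by its functions, and append zero coordinates as needed. ∎

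Let $\gamma>0$ and $0<\delta<1$. Put $r_0=(1+\gamma)^{-1/2}$, and let $r_0<r_1<1$. A *stretch* with parameters $(\gamma,r_1,\delta)$ is a diffeomorphism $R(b)=\rho(|b|)\,b/|b|$ of $\mathbb R^N$, where $\rho$ is smooth, $\rho'>0$, $\rho$ is linear near $0$, $\rho(r)=r$ for large $r$, and
$$\rho(r_0)\le\delta,\qquad\rho(r_1)\ge1/\delta .$$
Stretches exist for all such parameters.

**Lemma 3.** *Let $R$ be a stretch with parameters $(\gamma,r_1,\delta)$. Let $a,a'\in S(W)$ and $b,b'\in\mathbb R^N$, with $|b-b'|^2\le2$. If both $|b|\le r_1$ and $|b'|\le r_1$, assume in addition that $\langle a,a'\rangle\ge-\gamma$. Then*
$$\big\langle[a,R(b)],[a',R(b')]\big\rangle\ge-\gamma-2\delta .$$

**Proof.** Write $[a,R(b)]=(a\cos\alpha,\,u\sin\alpha)$, where $|u|=1$, $b=|b|u$, and $\alpha=\arctan\rho(|b|)$. Use primes for the second point. The inner product equals $I+J$, where
$$I=\langle a,a'\rangle\cos\alpha\cos\alpha',\qquad J=\langle u,u'\rangle\sin\alpha\sin\alpha'.$$
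If $|b|$ or $|b'|$ exceeds $r_1$, then one of the cosines is at most $\delta$. Otherwise $\langle a,a'\rangle\ge-\gamma$. In both cases, $I\ge-\gamma\cos\alpha\cos\alpha'-\delta$.

If $|b|$ or $|b'|$ is at most $r_0$, then one of the sines is at most $\delta$. Otherwise
$$2\ge|b-b'|^2\ge2|b||b'|\,(1-\langle u,u'\rangle)\ge2r_0^2\,(1-\langle u,u'\rangle),$$
so $\langle u,u'\rangle\ge-\gamma$. In both cases, $J\ge-\gamma\sin\alpha\sin\alpha'-\delta$.

Adding the two bounds gives $I+J\ge-\gamma\cos(\alpha-\alpha')-2\delta\ge-\gamma-2\delta$. ∎

Consider the simplex of probability vectors $\omega=(\omega_j)_{j\in\mathbb Z_m}$, with vertices $e_j$. Let $\sigma$ be the affine map with $\sigma e_j=e_{j+1}$. Let $K_i$ be the $i$-skeleton, that is, the set of vectors with at most $i+1$ nonzero entries.

**Lemma 4.** *Let $g$ be a rotation of type $(m,c)$, let $p$ be the least prime factor of $m$, and let $k=\min(c,p-1)$. Then there is a continuous map $\mu:S(V)\times K_{k-1}\to S(V)$ such that*
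$$\mu(x,e_0)=x,\qquad\mu(gx,\omega)=\mu(x,\sigma\omega).\tag{4}$$

**Proof.** The group $G=\mathbb Z_m$ acts freely on $K_{k-1}$, because a vector with a nontrivial stabilizer has at least $p>k$ nonzero entries. Hence there is an equivariant cellular map $K_{k-1}\to E_{k-1}$.

Let $\mathcal M$ be the space of self-maps of $S(V)$ of degree one. Since $m$ is odd, $g$ has degree one, and $G$ acts on $\mathcal M$ by $u\mapsto u\circ g$. It suffices to construct an equivariant map $E_{k-1}\to\mathcal M$ that sends the image of $e_0$ to the identity. Indeed, the composite $\omega\mapsto u_\omega$ then gives $\mu(x,\omega)=u_\omega(x)$.

The space $\mathcal M$ is a path-connected topological monoid, hence a simple space. The required map is prescribed on $E_0$, and it extends to $E_1$ by connectedness. For $2\le i\le k-1$, the obstruction to passing from $E_{i-1}$ to $E_i$, with changes allowed on the $(i-1)$-cells, lies in $H^i(G;\pi_{i-1}\mathcal M)$.

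Let $1\le j\le k-2$; if there is such a $j$, then $c\ge4$. Evaluation at a point gives the exact sequence
$$\pi_{c-1+j}(S^{c-1})\to\pi_j\mathcal M\to\pi_j(S^{c-1}).$$
The last group is zero, since $j\le c-2$. For every prime $q$ dividing $m$ we have $j\le p-3<2q-3$. By Serre's theorem, the first group is therefore finite of order prime to $m$, and so is $\pi_j\mathcal M$. Thus all the obstruction groups vanish. ∎

## 4. Periodic homeomorphisms with small orbits

### 4.1. Small perturbations of a rotation

Regular odd polygons on a great circle are stationary configurations for the diameter (cf. Katz [4]). We show that, with at least five vertices, their diameter can be decreased at second order, and that this can be done for all orbits at once.

**Theorem 1.** *Let $n\ge2$, and let $m\ge5$ be odd. Then there is a diffeomorphism $h$ of $S^n$ of period $m$, smoothly conjugate to a rotation, such that $\Theta(h)<d_m$.*

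**Proof.** Put $\beta=\pi/m$. Use the coordinates $(\vartheta,t)\mapsto[e^{i\vartheta},t]$ on $S(\mathbb C\oplus\mathbb R^{n-1})$, and let $g(\vartheta,t)=(\vartheta+\pi-\beta,t)$. This rotation has order $m$. Fix a unit vector $v\in\mathbb R^{n-1}$. For $\varepsilon>0$, define
$$\tau(\vartheta,t)=-\frac{\cos\beta\,(1+\cos\beta)}{\sin^2\beta}\,\varepsilon\langle t,v\rangle\sin2\vartheta-\frac{1+\cos\beta\cos2\beta}{4\sin\beta\sin2\beta}\,\varepsilon^2\sin4\vartheta,$$
$$\Psi_\varepsilon(\vartheta,t)=\big(\vartheta+\chi(t)\tau(\vartheta,t),\ t+\varepsilon\chi(t)v\cos2\vartheta\big).$$
As $\varepsilon\to0$, the map $\Psi_\varepsilon$ tends to the identity in the $C^\infty$ topology. Hence it is a diffeomorphism of $S^n$ for small $\varepsilon$. Since $d_m^2=2+2\cos\beta$, by (1) it suffices to prove that $\lambda(\Psi_\varepsilon)>-\cos\beta$.

Let $y=(\vartheta,t)$ with $|t|\le1$, and put $\psi=2\vartheta-\beta$. The second coordinates of $\Psi_\varepsilon(y)$ and $\Psi_\varepsilon(gy)$ are
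$$u=t+\varepsilon v\cos(\psi+\beta),\qquad u'=t+\varepsilon v\cos(\psi-\beta).$$
Their first coordinates differ by $\pi-\beta+\Delta$, where $\Delta=\tau(gy)-\tau(y)=O(|t|^2+\varepsilon^2)$. Therefore
$$\langle\Psi_\varepsilon(y),\Psi_\varepsilon(gy)\rangle=\frac{\cos(\pi-\beta+\Delta)+\langle u,u'\rangle}{\sqrt{(1+|u|^2)(1+|u'|^2)}}=-\cos\beta-\Delta\sin\beta+Q+O\big((|t|^2+\varepsilon^2)^2\big),$$
where $Q=\langle u,u'\rangle+\frac12(|u|^2+|u'|^2)\cos\beta$. Expansion gives
$$Q=(1+\cos\beta)|t|^2+\tfrac12\varepsilon^2(\cos\beta+\cos2\beta)+Q_1,$$
$$Q_1=2\cos\beta\,(1+\cos\beta)\,\varepsilon\langle t,v\rangle\cos\psi+\tfrac12\varepsilon^2(1+\cos\beta\cos2\beta)\cos2\psi .$$
In passing from $y$ to $gy$, the functions $\sin2\vartheta$ and $\sin4\vartheta$ change by $-2\sin\beta\cos\psi$ and $-2\sin2\beta\cos2\psi$, respectively. By the choice of $\tau$, this gives $\Delta\sin\beta=Q_1$. Thus, uniformly in $\vartheta$,
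$$\langle\Psi_\varepsilon(y),\Psi_\varepsilon(gy)\rangle+\cos\beta=(1+\cos\beta)|t|^2+\tfrac12\varepsilon^2(\cos\beta+\cos2\beta)+O\big((|t|^2+\varepsilon^2)^2\big).\tag{5}$$
For $m\ge5$ we have $\cos\beta+\cos2\beta>0$. So there is $t_0>0$ such that (5) is positive whenever $|t|\le t_0$ and $0<\varepsilon\le t_0$. This also covers the pairs $(y,g^{-1}y)$ with $|t|\le t_0$.

There remain the pairs $(y,g^jy)$ with $j\not\equiv\pm1\pmod m$, or with $|t|\ge t_0$, or with $y\in S(\mathbb R^{n-1})$. They form a compact set on which $\langle y,g^jy\rangle>-\cos\beta$. For small $\varepsilon$, this strict inequality persists after applying $\Psi_\varepsilon$. ∎

Together with the cases proved in [8], this settles the conjecture for every pair $(n,p)$.

**Corollary of Theorem 1.** *Let $n\ge1$, and let $p$ be a prime. The inequality $\Theta(h)\ge d_p$ holds for all homeomorphisms of $S^n$ of period $p$ if and only if $n=1$ or $p\le3$.*

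### 4.2. The lower bound

The next proof refines the barycentric argument of [8]. Instead of averaging over a whole orbit, it averages over at most $k+1$ of its points.

**Theorem 2.** *Let $h$ be a homeomorphism of $S^n$ of odd prime period $p$ whose fixed point set has codimension $c$. Then $\Theta(h)\ge\ell_k$, where $k=\min(c,p-1)$.*

**Proof.** Suppose that $\Theta(h)<\ell_k$. Then any two points of an orbit have inner product greater than $-1/k$. By item 1 of Lemma 1, the map
$$\nu(x,\omega)=\frac{\sum_j\omega_jh^jx}{\big|\sum_j\omega_jh^jx\big|}$$
is defined on $S^n\times K_k$. It is invariant under the action of $G=\mathbb Z_p$ generated by $(h,\sigma^{-1})$.

The complex $K_k$ is either the $c$-skeleton of the simplex or the whole simplex, so it is $(c-1)$-connected. Hence there is an equivariant map $E_c\to K_k$. Put $X=(S^n\times E)/G$ and $X_c=(S^n\times E_c)/G$. Then $\nu$ induces a map
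$$M:X_c\to S^n .$$
Since $K_k$ is connected and $\nu(x,e_0)=x$, the map $M$ has degree one on the fibers of $X_c\to B_c$. Recall also that $H^c(B)=\mathbb F_p$ and that $H^c(B)\to H^c(B_c)$ is injective. Let $F$ be the fixed point set, and consider two cases.

(a) $F=\varnothing$, so $c=n+1$. By the Leray–Hirsch theorem, the existence of $M$ implies that $H^c(B_c)\to H^c(X_c)$ is injective. So $H^c(B)\to H^c(X_c)$ is nonzero. However, this map factors through $H^{n+1}(X)=H^{n+1}(S^n/G)$, which is zero because $S^n/G$ is an $n$-manifold. This is a contradiction.

(b) There is a point $x_0\in F$. It defines a section $B\subset X$. By the Thom isomorphism, $H^*(X,B)$ is a free $H^*(B)$-module on one class $U$ of degree $n$, and $H^n(X_c,B_c)\cong\mathbb F_p$ is generated by the restriction of $U$.

The class $U$ has nonzero multiples in arbitrarily high degrees. By localization, its image in
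$$H^n(F\times B,\{x_0\}\times B)=\widetilde H^{\,n-c}(F)\otimes H^c(B)$$
is therefore nonzero. This image remains nonzero on $F\times B_c$.

On the other hand, $M$ maps $(X_c,B_c)$ to $(S^n,x_0)$ and has degree one on the fibers. So the restriction of $U$ to $X_c$ is the pullback under $M$ of a generator of $H^n(S^n,x_0)$. On $F\times B_c$, the map $M$ is the projection onto $F$, and $H^n(F,x_0)=0$. Hence $U$ vanishes on $F\times B_c$, a contradiction. ∎

### 4.3. Continuous maps that approach the bound

We show in two stages that Theorem 2 is sharp. First we find a continuous map $f$, not required to be invertible, for which $\lambda(f)$ is almost $-1/k$. Then we replace it by a diffeomorphism.

Call a homotopy $f_s$, $0\le s\le1$, of self-maps of $S(V)\times\mathbb R^N$ *admissible* if

- $f_0$ is the identity;
- all $f_s$ are the identity outside one compact set;
- each $f_s$ is injective on each orbit of $g$.

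**Lemma 5.** *Let $g$ and $k$ be as in Lemma 4. Let $\varphi:S(V)\to\mathbb R^N$ be a continuous map such that*
$$|\varphi|\le1,\qquad|\varphi(g^jx)-\varphi(x)|=\sqrt2\quad\text{for all }x\text{ and all }j\not\equiv0\ (\mathrm{mod}\ m).\tag{6}$$
*Then for every $\varepsilon>0$ there is an admissible homotopy with $\lambda(f_1)>-1/k-\varepsilon$. Its final map has the form $f_1(x,t)=(a(x,t),R(b(x,t)))$, where $b$ is the shear (2) and $R$ is a stretch.*

**Proof.** Choose $\gamma>1/k$ and $0<\delta<1$ with $\gamma+2\delta<1/k+\varepsilon$. Then $r_0=(1+\gamma)^{-1/2}<\sqrt{k/(k+1)}$, so we can choose
$$r_0<r_1<r_2<r_3<\sqrt{k/(k+1)} .$$
Let $R$ be a stretch with parameters $(\gamma,r_1,\delta)$. For $j\in\mathbb Z_m$, put
$$w_j(x,t)=\max\big(0,\ r_3-|b(g^jx,t)|\big).$$
If one of these weights is positive, then $\chi(t)=1$ by (3), and the points $b(g^jx,t)$ are at mutual distances $\sqrt2$. By item 2 of Lemma 1, at most $k$ of the weights are positive.

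Wherever the weights are not all zero, their normalization is thus a point $\omega(x,t)\in K_{k-1}$. We have $\sigma\omega(gx,t)=\omega(x,t)$, so (4) gives
$$\mu(gx,\omega(gx,t))=\mu(x,\omega(x,t)).\tag{7}$$

Let $\kappa:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,r_1]$ and to $0$ on $[r_2,\infty)$. Writing $b=b(x,t)$, define for $0\le s\le1$
$$a_s(x,t)=\begin{cases}\mu\big(x,\ (1-s\kappa(|b|))\,e_0+s\kappa(|b|)\,\omega(x,t)\big),&|b|<r_3,\\ x,&|b|>r_2.\end{cases}$$
In the first case $w_0>0$, so the second argument of $\mu$ lies in $K_{k-1}$. The two formulas agree on their overlap. Hence $a_s(x,t)$ is jointly continuous, and $a_0(x,t)=x$.

The required homotopy is the concatenation of
$$(x,t)\mapsto\big(x,\ R_s(t+s\chi(t)\varphi(x))\big),\quad\text{where }R_s=(1-s)\,\mathrm{id}+sR,$$
and
$$(x,t)\mapsto\big(a_s(x,t),\ R(b(x,t))\big).$$
All these maps are the identity for large $|t|$. Those of the first family are homeomorphisms, because $R_s$ is radial with a strictly increasing profile. Those of the second family are injective on orbits. Indeed, if $\chi(t)>0$, the points $b(g^jx,t)$ are distinct. If $\chi(t)=0$, then $a_s(g^jx,t)=g^jx$ for all $j$.

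Finally, compare the images of $(x,t)$ and $(g^jx,t)$ under the final map. The two values of $b$ are at distance at most $\sqrt2$. If both have norm at most $r_1$, then the two values of $a=a_1$ coincide, by (7). Lemma 3 now gives $\lambda(f_1)\ge-\gamma-2\delta$. ∎

### 4.4. From continuous maps to diffeomorphisms

The next lemma is the main tool of the paper. By Lemma 3, a shear followed by a stretch takes care of every pair of points of an orbit, except when both values of $b$ lie inside the unit ball. For a suitable shear, either value of $b$ then determines the orbit up to a small error. This is an argument of the kind used for the Johnson bound in coding theory. A diffeomorphism depending only on $b$ can therefore move that one orbit to the desired position.

**Lemma 6.** *Let $g$ be a rotation of type $(m,c)$, and let $W=V\oplus\mathbb R^N$. Let $f_s$ be an admissible homotopy with $\lambda(f_1)>-\gamma$, where $\gamma>0$, and let $0<\delta<1$. Then for all large $N'$ there is a diffeomorphism $\Psi$ of $S(W\oplus\mathbb R^{N'})$ with $\lambda(\Psi)\ge-\gamma-2\delta$.*

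**Proof.** Put $\Sigma=S(W)$ and $F=S(\mathbb R^N)$.

*Step 1: a vector field for each orbit.* Injectivity on the orbits in a compact invariant subset of $\Sigma\setminus F$ is preserved by uniformly small changes of the homotopy. So is the inequality $\lambda(f_1)>-\gamma$. By relative smooth approximation, we may therefore assume that $f_s(x)$ is smooth in $(s,x)\in[0,1]\times\Sigma$.

Let $C\subset\Sigma\setminus F$ be a compact invariant set outside which all $f_s$ are the identity. By compactness, there is $\zeta>0$ such that for all $x\in C$ and all $s$, the $m$ points $f_s(g^jx)$ are at distance greater than $\zeta$ from each other and greater than $2\zeta$ from $F$. Put
$$D=\{x\in\Sigma:\operatorname{dist}(x,F)\ge\zeta\}.$$
This is a compact invariant set containing $C$.

Take a smooth function $\xi$ on $W$ with $\xi(0)=1$ and $\xi(z)=0$ for $|z|\ge\zeta$. Let $P_y$ be the orthogonal projection onto $T_y\Sigma$. For $x\in\Sigma$, define a time-dependent vector field on $\Sigma$ by
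$$X_{x,s}(y)=\sum_{j\in\mathbb Z_m}\xi\big(y-f_s(g^jx)\big)\,P_y\,\partial_sf_s(g^jx).$$
This field is zero if $x\notin C$, and it always vanishes for $y\notin D$. It satisfies $X_{gx,s}=X_{x,s}$. By the choice of $\zeta$, the path $s\mapsto f_s(x)$ is its integral curve starting at $x$. By smoothness, there is $L>0$ such that
$$|X_{x,s}(y)-X_{x',s}(y')|\le L\,(|x-x'|+|y-y'|).\tag{8}$$

*Step 2: recovering the orbit from $b$.* Choose $\eta>0$ so small that distinct points of any orbit in $D$ are at distance at least $\eta$, and
$$\lambda(f_1)-2e^L\eta\ge-\gamma.\tag{9}$$
For any large $N'$, let $\varphi:\Sigma\to\mathbb R^{N'}$ be given by Lemma 2 for this $\eta$. For $x\in D$, the $m$ vectors $\varphi(g^jx)$ are orthonormal. Consider the open sets
$$\Omega_x=\Big\{b\in\mathbb R^{N'}:\ |b|<1,\ \ \sum_{j\in\mathbb Z_m}\langle b,\varphi(g^jx)\rangle^2>\tfrac12|b|^2\Big\},\qquad x\in D.$$
We claim that
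$$\Omega_x\cap\Omega_{x'}\ne\varnothing\quad\text{implies}\quad|x-g^jx'|<\eta\ \text{ for some }j.\tag{10}$$
Otherwise the $2m$ vectors $\varphi(g^ix)$, $\varphi(g^jx')$ would be orthonormal, and a common point $b$ would violate Bessel's inequality.

Fix $r_1$ with $(1+\gamma)^{-1/2}<r_1<1$. Let $Z$ be the compact set of pairs $(x,b)\in D\times\mathbb R^{N'}$ such that
$$|b|\le r_1\quad\text{and}\quad|b-\varphi(x)+\varphi(g^jx)|\le r_1\ \text{ for some }j\not\equiv0 .$$
Then
$$(x,b)\in Z\quad\text{implies}\quad b\in\Omega_x.\tag{11}$$
To see this, put $d=\varphi(x)-\varphi(g^jx)$. From $|d|^2=2$ and $|b-d|^2<1$ we get $2\langle b,d\rangle>1+|b|^2\ge2|b|$. Consequently,
$$\langle b,\varphi(x)\rangle^2+\langle b,\varphi(g^jx)\rangle^2\ge\tfrac12\langle b,d\rangle^2>\tfrac12|b|^2 .$$

*Step 3: a diffeomorphism for each $b$.* By (11), the projection $Z'$ of $Z$ to $\mathbb R^{N'}$ is covered by finitely many sets $\Omega_{x_i}$. Choose smooth functions $\psi_i\ge0$, compactly supported in $\Omega_{x_i}$, whose sum is $1$ on $Z'$. Let $U_b$ be the time-one map of the time-dependent vector field
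$$Y_{b,s}=\sum_i\psi_i(b)\,X_{x_i,s}.$$
Then $U_b$ is a diffeomorphism of $\Sigma$ that depends smoothly on $b$. It is the identity if $|b|\ge1$, and it always fixes the points outside $D$.

Let $(x,b)\in Z$. By (10) and (11), whenever $\psi_i(b)>0$, the orbit of $x_i$ contains a point within $\eta$ of $x$. Since $X_{x_i,s}$ depends only on this orbit, (8) gives
$$|Y_{b,s}(y)-X_{x,s}(y')|\le L\eta+L|y-y'| .$$
Applying Gronwall's inequality to the integral curves of the two fields starting at $x$, we obtain
$$|U_b(x)-f_1(x)|\le e^L\eta\qquad\text{for all }(x,b)\in Z.\tag{12}$$

*Step 4: the map $\Psi$.* Let $b(x,t)$ be the shear (2) on $\Sigma\times\mathbb R^{N'}$ defined by the map $\varphi$ of Step 2. Let $R$ be a stretch of $\mathbb R^{N'}$ with parameters $(\gamma,r_1,\delta)$. Put
$$\Psi(x,t)=\big(U_{b(x,t)}(x),\ R(b(x,t))\big).$$
This is the composition of the three compactly supported diffeomorphisms
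$$(x,t)\mapsto(x,b(x,t)),\qquad(x,b)\mapsto(U_b(x),b),\qquad(x,b)\mapsto(x,R(b)).$$
Hence it extends to a diffeomorphism of $S(W\oplus\mathbb R^{N'})$.

Take $(x,t)$ and $x'=g^jx$ with $j\not\equiv0$. Put $b=b(x,t)$, $b'=b(x',t)$, $a=U_b(x)$, and $a'=U_{b'}(x')$. Since $\langle\varphi(x),\varphi(x')\rangle\ge0$, we have $|b-b'|^2\le2$. Suppose that $|b|\le r_1$ and $|b'|\le r_1$. Then $b'=b-\varphi(x)+\varphi(x')$ by (3), and there are two cases.

(a) $x\in D$. Then both $(x,b)$ and $(x',b')$ belong to $Z$. By (12) and (9), $\langle a,a'\rangle\ge-\gamma$.

(b) $x\notin D$. Then $a=x=f_1(x)$ and $a'=x'=f_1(x')$, so again $\langle a,a'\rangle\ge-\gamma$.

Thus the hypotheses of Lemma 3 hold for every pair, and $\lambda(\Psi)\ge-\gamma-2\delta$. ∎

**Theorem 3.** *Let $g$ be a rotation of type $(m,c)$, let $p$ be the least prime factor of $m$, and let $k=\min(c,p-1)$. For every $\varepsilon>0$ and all sufficiently large $n$, there is a diffeomorphism $\Psi$ of $S^n=S(V\oplus\mathbb R^{n+1-c})$ such that*
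$$\Theta(\Psi g\Psi^{-1})<\ell_k+\varepsilon .$$

**Proof.** Let $0<\varepsilon'<1$. Since the action on $S(V)$ is free, Lemma 2 with a small $\eta$ provides a map satisfying (6). Lemma 5 then gives an admissible homotopy with $\lambda(f_1)>-1/k-\varepsilon'$. Apply Lemma 6 with $\gamma=1/k+\varepsilon'$ and $\delta=\varepsilon'$. For all large $n$, it yields a diffeomorphism $\Psi$ of $S^n$ with $\lambda(\Psi)\ge-1/k-3\varepsilon'$. By (1),
$$\Theta(\Psi g\Psi^{-1})^2\le\ell_k^2+6\varepsilon' .$$
It remains to take $\varepsilon'$ small. ∎

**Corollary of Theorems 2 and 3.**

1. *Let $p$ be an odd prime, and let $c\ge2$ be even. Over all spheres and all homeomorphisms of period $p$ whose fixed point set has codimension $c$, the infimum of $\Theta$ equals $\sqrt{2+2/\min(c,p-1)}$.*
2. *If $p$ is the least prime factor of $m\ge2$, then*
$$\inf_n\theta(n,m)=\lim_{n\to\infty}\theta(n,m)=\sqrt{\frac{2p}{p-1}} .$$
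3. *Every nontrivial action of a finite group on a sphere has an orbit of diameter greater than $\sqrt2$. No larger constant is valid for all spheres, even for smooth actions of groups of prime order.*

**Proof.** Item 1 is immediate from Theorems 2 and 3.

For item 2, let $h$ have period $m$. The orbits of $h^{m/p}$ lie in those of $h$. If $p=2$, then $h^{m/2}$ has an antipodal orbit [8, Corollary 2.3], so $\theta(n,m)=2$. If $p$ is odd, Theorem 2 gives $\theta(n,m)\ge\ell_{p-1}$, and Theorem 3 with $c=p-1$ gives the matching upper bound.

For item 3, the image of the group in the homeomorphism group contains an element of prime order, to which item 2 applies. Sharpness follows by letting $m=p\to\infty$. ∎

## 5. On the orbital diameter in an explicit dimension

The dimension in Theorem 3 depends on $\varepsilon$. For $c=2$, Lemma 6 can be replaced by the addition of a single coordinate.

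**Theorem 4.** *If $m\ge3$ is odd and $n\ge m+1$, then $\theta(n,m)\le\sqrt3$.*

**Proof.** Let $V=\mathbb C$, let $g$ be multiplication by $e^{2\pi i/m}$, and put $N=n-2\ge m-1$. Define
$$\varphi(x)=\sqrt{2/m}\,\big(x,x^2,\dots,x^{(m-1)/2}\big)\in\mathbb R^{m-1}\subset\mathbb R^N .$$
Then $|\varphi(x)|^2=1-1/m$ and $\langle\varphi(x),\varphi(g^jx)\rangle=-1/m$ for $j\not\equiv0$. So (6) holds.

Given $\varepsilon>0$, Lemma 5 with $k=2$ provides a map $f_1=(a,R(b))$ with $\lambda(f_1)>-\frac12-\varepsilon$. The circle-valued function $a(x,t)/x$ is joined to the constant $1$ by a homotopy that is stationary outside a compact set. Lifting this homotopy, we get $a(x,t)=e^{i\tau(x,t)}x$, where $\tau$ is real, continuous, and compactly supported.

For $\eta>0$, define on $S^1\times\mathbb R^N\times\mathbb R$
$$\Psi(x,t,z)=\big(e^{i(\tau(x,t)+z/\eta)}x,\ R(b(x,t)),\ z+\eta\tau(x,t)\big).$$
This map is bijective. Given an image $(x',t',z')$, we find $x=e^{-iz'/\eta}x'$, then $t$ from $b(x,t)=R^{-1}(t')$, and then $z$. The coordinates $(t,z)$ are moved by a bounded amount. Hence $\Psi$ extends by the identity on $S(\mathbb R^{N+1})$ to a continuous bijection of $S^n$, which is a homeomorphism.

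On the sphere, $\Psi$ is within $\eta\max|\tau|$ of the map $\Psi'(x,t,z)=(e^{iz/\eta}a,\,R(b),\,z)$. Let $v$ and $v'$ be the vectors $(a,R(b))\in\mathbb C\oplus\mathbb R^N$ at two points of an orbit. The value of $z$ is the same at both points. So the inner product of their images under $\Psi'$ on the sphere is
$$\frac{\langle v,v'\rangle+z^2}{\sqrt{(|v|^2+z^2)(|v'|^2+z^2)}}\ge-\tfrac12-\varepsilon,$$
because $\langle v,v'\rangle\ge-(\frac12+\varepsilon)|v||v'|$. For small $\eta$, we obtain $\lambda(\Psi)\ge-\frac12-2\varepsilon$. By (1), $\Theta(\Psi g\Psi^{-1})^2\le3+4\varepsilon$. ∎

The homeomorphisms just constructed have fixed point sets of codimension $2$. By Theorem 2, for an odd prime $p$ the infimum of $\Theta$ in that class is therefore exactly $\sqrt3$ on each sphere $S^n$ with $n\ge p+1$.

## 6. Concluding remarks

1. The dimension-free bounds above are exact, but we have not determined $\theta(n,p)$ for fixed $n\ge2$ and $p\ge5$. For example, [8] and Theorem 1 give only $\sqrt3\le\theta(2,p)<d_p$. We do not know whether $\theta(n,p)\to2$ as $p\to\infty$ with $n$ fixed. Nor do we know whether the value $\ell_{p-1}$ is attained when $p\ge5$.

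2. All our examples have fixed points, since the constructions add coordinates on which the group acts trivially. The best bound for free actions remains open. So does the question asked in [8] whether $S^3$ has a homeomorphism of period $5$ all of whose orbits span simplices containing the origin in their interiors.
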